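\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{fplemma}{Fixed Point Lemma}

\numberwithin{equation}{section}

\newcommand{\spaceP}{\mathcal{P}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}

\title{Transitive projective planes and Klein four-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gill proved that a point-transitive collineation group $G$ of a finite non-Desarguesian projective plane has cyclic or generalized quaternion Sylow $2$-subgroups, and that $G/O(G)$ is $\SL_2(5)$ or $\SL_2(5).2$ whenever $G$ is insoluble. We give a short proof. Like Gill's, it starts from his earlier theorem that $G$ has no components. His analysis of the subgroups of $\GL_n(q)$ is replaced by an elementary argument with Baer subplanes.
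\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Ostrom and Wagner \cite{oswa}, the only finite projective planes with a collineation group that is $2$-transitive on points are the Desarguesian ones. An old conjecture says that transitivity should be enough. Kantor \cite{kantor} treated point-primitive groups: on a plane of order $x$, such a group either contains $\PSL_3(x)$, the plane being Desarguesian, or is a regular or Frobenius group of prime degree. For groups that are merely transitive, Gill first excluded components \cite{gill07} and then, in \cite{gill16}, obtained the two theorems below. The purpose of this paper is to give these two theorems a short proof.

All groups and planes are finite, and a group acting on a plane is understood to be a group of collineations, acting faithfully. As usual, $F(G)$ is the Fitting subgroup of $G$ and $O(G)$ is its largest normal subgroup of odd order.

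\begin{theorema}
A point-transitive group of a non-Desarguesian projective plane has cyclic or generalized quaternion Sylow $2$-subgroups.
\end{theorema}

\begin{theoremb}
Let $G$ be a point-transitive group of a non-Desarguesian projective plane $\spaceP$ of order $x$. If $|G|$ is even, then $x=u^2$ for an integer $u$. Moreover, $G$ is of one of the following types.
\begin{enumerate}
\item $G$ is soluble and has a normal $2$-complement.
\item $G$ is soluble, and $G/O(G)$ is $\SL_2(3)$ or a non-split extension $\SL_2(3).2$.
\item There is a subgroup $K\cong\SL_2(5)$, fixing a point of $\spaceP$, such that $O(G)\rtimes K$ has index at most $2$ in $G$. For each prime $t$ dividing $|F(G)|$, either
\begin{enumerate}
\item[(i)] $t$ divides $u^2+u+1$; or
\item[(ii)] $t$ divides $u^2-u+1$, the Sylow $t$-subgroup $N_t$ of $F(G)$ is abelian, and $N_t\rtimes K$ is a Frobenius group.
\end{enumerate}
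At least one such prime satisfies {\rm (ii)}.
\end{enumerate}
\end{theoremb}

In \cite{gill16} the proviso that $|G|$ be even is made in the standing hypothesis (Hypothesis~1) and is not repeated in Theorem~B. Neither proof shows that $x$ is a square when $|G|$ is odd.

The first corollary is read off from Theorem B, and the second is deduced in \S\ref{s: cor}. Both are due to Gill \cite{gill16}.

\begin{corollary}\label{c: main}
If a point-transitive group $G$ of a non-Desarguesian projective plane is insoluble, then $G/O(G)$ is isomorphic to $\SL_2(5)$ or $\SL_2(5).2$.
\end{corollary}

\begin{corollary}\label{c: odd}
A projective plane that has a point-transitive group has one of odd order.
\end{corollary}

\subsection{Methods and structure}

The only earlier proof that we know is that of \cite{gill16} and its preliminary version \cite{gillrank}. It begins with the following theorem, and so does ours.

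\begin{theorem}[{\cite[Theorem A]{gill07}}]\label{t: components}
Let $G$ be a point-transitive group of a projective plane of order $x$. Either the plane is Desarguesian and $G\geq\PSL_3(x)$, or $G$ has no components.
\end{theorem}

In the second case $F(G)$ is the generalized Fitting subgroup, and so $C_G(F(G))\leq F(G)$. From here Gill reduces Theorem A to a statement about linear groups: in characteristic $p\geq7$, every subgroup of $\GL_n(q)$ of even order has a class of involutions whose size has $p'$-part at most $(q^n-1)/(q-1)$. Most of \cite{gill16} is devoted to this bound. Its proof runs through Aschbacher's classes of subgroups and, by a fresh appeal to the Classification of Finite Simple Groups, through the quasisimple groups and their representations. The bound is used again for Theorem B.

We need no bound of this kind. Suppose that $G$ has $2$-rank $k\geq2$. A descent through Baer subplanes shows that $x=w^{2^k}$, and produces $k$ elements of $F(G)$, each with at most $w^2+w$ conjugates, whose common centralizer $Y$ has odd order. So $|G:Y|$ is small. The next lemma, which is the main new ingredient, shows that $|G:Y|$ is nevertheless divisible by $x-\sqrt{x}+1$, and this is a contradiction. We call a group \emph{semiregular} if none of its non-identity elements fixes a point.

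\begin{fplemma}
Let $Z$, $V$ and $R$ be groups of collineations of a projective plane of order $u^2$, and let $r$ be a prime divisor of $u^2-u+1$. Assume that
\begin{enumerate}
\item $Z$ is semiregular;
\item $V$ is a Klein four-group normalizing $Z$, and $C_V(Z)=1$;
\item $R$ is an $r$-group that centralizes $Z$ and is normalized by $V$.
\end{enumerate}
Then $R$ fixes a point.
\end{fplemma}

In \S\ref{s: framework} we derive Theorem A from this lemma, and in \S\ref{s: fpl} we prove the lemma. Apart from Theorem~\ref{t: components}, those sections use only textbook facts on coprime action and projective planes. Theorem B is proved in \S\ref{s: B}. There we use, as \cite{gill16} does, the theorems of Brauer--Suzuki, Feit--Thompson and Zassenhaus, but we avoid the Gorenstein--Walter theorem. The Classification enters only through Theorem~\ref{t: components}.

\subsection{Acknowledgment of sources}

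The idea of playing the divisor $u^2-u+1$ against the size of $F(G)$ is Gill's. So are the count of involutions in Lemma~\ref{l: T}(1), and the use of the kernel $T$ as a Frobenius complement in the rest of \S\ref{s: B}; see \cite{gill07, gill16}. For non-Desarguesian planes, Lemma~\ref{l: semiregular} is contained in \cite[Theorem A]{gill06}, and its abelian case is due to Camina and Praeger \cite{cp}. We prove it by the standard count of pairs of points inside blocks of imprimitivity \cite{hm, dd}. Lemmas~\ref{l: baer} and~\ref{l: descent} are in the spirit of known results on $2$-groups of multipliers of Singer groups; see Ho \cite{ho}.

\section{A framework for Theorem A}\label{s: framework}

We first record what we need about coprime action. We then turn to planes, and show that the Fixed Point Lemma implies Theorem A.

\subsection{Background group theory}

The following facts are standard; see \cite[\S3E]{isaacs} and \cite[\S\S8.2--8.3]{ks}.

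\begin{lemma}\label{l: coprime}
Let a $2$-group $E$ act on a group $U$ of odd order, and let $r$ be a prime.
\begin{enumerate}
\item Every $E$-invariant $r$-subgroup of $U$ lies in an $E$-invariant Sylow $r$-subgroup of $U$. If $R$ is such a Sylow subgroup, then $C_R(E)$ is a Sylow $r$-subgroup of $C_U(E)$.
\item If $E\neq1$ is elementary abelian, then $U$ is generated by the subgroups $C_U(D)$ with $|E:D|=2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l: eigen}
Let an elementary abelian $2$-group $E$ act on a group $U$ of odd order, and let $g\in E$ act non-trivially. Then there is an element $z\neq1$ of $U$ such that $z^g=z^{-1}$ and $E=C_E(z)\times\langle g\rangle$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l: coprime}(2) there are a subgroup $D$ of index $2$ and an element $y\in C_U(D)$ with $y^g\neq y$. The element $z=y^{-1}y^g$ is centralized by $D$ and inverted by $g$. Since $z\neq z^{-1}$, we have $g\notin C_E(z)=D$.
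\end{proof}

\begin{lemma}\label{l: divides}
Let an involution $g$ act on a group $M$ of odd order, and let $U$ be a $g$-invariant subgroup. Then $|U:C_U(g)|$ divides $|M:C_M(g)|$.
\end{lemma}
\begin{proof}
For a prime $r$, choose $g$-invariant Sylow $r$-subgroups $R$ of $U$ and $R^*$ of $M$ with $R\leq R^*$. By Lemma~\ref{l: coprime}(1) the $r$-parts of the two indices are $|R:C_R(g)|$ and $|R^*:C_{R^*}(g)|$. The first is at most the second.
\end{proof}

\subsection{The situation in a projective plane}

Let $\spaceP$ be any projective plane of order $x$, Desarguesian or not. We write $\Fix(X)$ for the configuration of points and lines fixed by a collineation, or a group of collineations, $X$. Subplanes have order at least $2$. We use three classical facts of Baer and Bruck; see \cite[Chapters III, IV and XIII]{hp}.
\begin{enumerate}
\item[(P1)] A collineation fixes equally many points and lines. Hence a group of collineations has equally many orbits on points and on lines.
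\item[(P2)] An involution $g$ is either a perspectivity or a \emph{Baer involution}, meaning that $x$ is a square and $\Fix(g)$ is a subplane of order $\sqrt x$.
\item[(P3)] A proper subplane has order at most $\sqrt x$.
\end{enumerate}

Put $f(y)=y^2+y+1$, so that $\spaceP$ has $f(x)$ points. For an integer $y$, the number $f(y)$ is odd, is not divisible by $9$, and is divisible by $3$ only if $y\equiv1\pmod 3$. Also
\begin{equation}\label{e: f}
f(y^2)=f(y)f(-y),\qquad \gcd(f(y),f(-y))=1.
\end{equation}
The order of a semiregular group divides $f(x)$, and so is odd.

\begin{lemma}\label{l: planar}
Suppose that a group $X$ fixes a point or a line, and commutes with a collineation $z$ that fixes no point. Then either $X$ fixes exactly three points or $\Fix(X)$ is a subplane.
\end{lemma}
\begin{proof}
By (P1), $z$ fixes no line. If $X$ fixes a line $\ell$, then it fixes the point $\ell\cap\ell^z$. So the set $\Omega$ of points fixed by $X$ is non-empty. As it is $z$-invariant, it has at least two points and does not lie on a line. If $\Omega$ contains a quadrangle, then $\Fix(X)$ is a subplane. If not, all points of $\Omega$ but one are collinear. Then $|\Omega|=3$, since otherwise the exceptional point would be unique, and hence fixed by $z$.
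\end{proof}

\begin{lemma}\label{l: baer}
An involution $g$ that normalizes a semiregular group $Z\neq1$ is a Baer involution.
\end{lemma}
\begin{proof}
Suppose that $g$ is a perspectivity, and let $1\neq z\in Z$. The element $[g,z]=g\,g^z$ lies in $Z$ and fixes a point common to the axes of $g$ and $g^z$, so it is trivial. Thus $z$ commutes with $g$ and fixes the centre of $g$, a contradiction.
\end{proof}

\begin{lemma}\label{l: descent}
Let $E$ be an elementary abelian group of order $2^k$ that normalizes a semiregular group $Z$, with $C_E(Z)=1$. Then $\Fix(E)$ is a subplane of order $x^{1/2^k}$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $1\neq g\in E$, take $z\in Z$ as in Lemma~\ref{l: eigen}, and put $D=C_E(z)$. By induction $\Fix(D)$ is a subplane of order $x^{1/2^{k-1}}$. Both $g$ and $\langle z\rangle$ act on this subplane, the latter semiregularly. Since $[g,z]=z^2\neq1$, the action of $g$ is non-trivial. By Lemma~\ref{l: baer}, $g$ induces a Baer involution on $\Fix(D)$, and its fixed subplane there is $\Fix(E)$.
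\end{proof}

\begin{lemma}\label{l: semiregular}
If $G$ is point-transitive and has even order, then $F(G)$ is semiregular.
\end{lemma}
\begin{proof}
By (P1), $G$ is line-transitive, and all point-orbits and line-orbits of a given normal subgroup $N$ have the same length. So $|N_\beta|=|N_\ell|$ for every point $\beta$ and line $\ell$. It is enough to show that each non-trivial Sylow subgroup $P$ of $F(G)$ is semiregular. Let $P$ be a $p$-group, with orbits of length $c$. Then $c>1$ and $c$ divides $f(x)$, so $p$ is odd.

Let $A$ be the centre of $P$, and let $\beta$ be a point on a line $\ell$. If some $a\in A_\ell$ moved $\beta$, then $A_\beta$ would fix both $\beta$ and $\beta^a$, and so would be a proper subgroup of $A_\ell$. As these groups have the same order, it follows that $A_\ell=A_\beta$. Any two points are collinear, so $A_\beta$ does not depend on $\beta$. Thus $A$ is semiregular. Lemma~\ref{l: baer} now gives $x=u^2$, and \eqref{e: f} gives $c\leq u^2+u+1$.

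There are $f(x)(c-1)$ ordered pairs of distinct points lying in a common $P$-orbit. By line-transitivity, $\ell$ contains exactly $c-1$ of these pairs. Suppose that $P_\ell\neq1$. Since $P_\ell$ commutes with $A$, Lemma~\ref{l: planar} and (P3) show that it fixes at most $u+1$ points of $\ell$. Every other point of $\ell$ lies in a $P_\ell$-orbit of length at least $p$. Therefore
\[
(p-1)(u^2-u)\leq c-1\leq u^2+u .
\]
As $u\geq2$, this forces $p=3$. But then $c=3$, because $9\nmid f(x)$, and the first inequality fails. So $P_\ell=1$, and $P$ is semiregular.
\end{proof}

The proof of the next proposition uses the Fixed Point Lemma, which is deduced from Lemmas~\ref{l: planar}--\ref{l: descent} in \S\ref{s: fpl}.

\begin{proposition}\label{p: rank}
Let $G$ be a point-transitive group of a projective plane, with $C_G(F(G))\leq F(G)$. Then $G$ contains no Klein four-group.
\end{proposition}
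\begin{proof}
Let $E$ be an elementary abelian $2$-subgroup of $G$ of largest order $2^k$, and suppose that $k\geq2$. By Lemma~\ref{l: semiregular}, $F=F(G)$ is semiregular. In particular $|F|$ is odd, and so $C_E(F)=1$. By Lemma~\ref{l: descent}, $x=w^{2^k}$ for an integer $w\geq2$. Put $u=\sqrt x$ and $m=u^2-u+1$.

\smallskip
\noindent{\bf (1) A subgroup $Y$ of odd order.}
We choose elements $z_1,\dots,z_k$ of $F$ in turn, writing $D_i=C_E(z_i)$. At stage $i$, take an involution $g\in E$ that centralizes $z_1,\dots,z_{i-1}$. It acts non-trivially on some Sylow subgroup $P_i$ of $F$, and we take $z_i\in P_i$ as in Lemma~\ref{l: eigen}. Then $|E:D_i|=2$ and $g\notin D_i$, so $D_1\cap\dots\cap D_i$ has order $2^{k-i}$. Every element of $E$ centralizes or inverts $z_i$. Hence
\[
Z=\langle z_1,\dots,z_k\rangle
\]
is a semiregular group normalized by $E$, and $C_E(Z)=1$.

Let $Y=C_G(Z)$. Then $E$ normalizes $Y$ and $E\cap Y=1$. Let $S$ be a Sylow $2$-subgroup of $YE$ containing $E$. If $|Y|$ were even, then $S\cap Y$ would be a non-trivial normal subgroup of $S$, and so would contain an involution central in $S$. Together with $E$, this would generate an elementary abelian group of order $2^{k+1}$. So $|Y|$ is odd.

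\smallskip
\noindent{\bf (2) An upper bound for $|G:Y|$.}
By Lemma~\ref{l: descent}, $\Fix(D_i)$ is a subplane of order $w^2$, and $\langle z_i\rangle$ acts semiregularly on it. So the prime dividing $|P_i|$ divides $f(w^2)=f(w)f(-w)$. Now $|P_i|$ divides
\[
f(x)=f(w)\prod_{j=0}^{k-1}f(-w^{2^j}),
\]
and by \eqref{e: f} these $k+1$ factors are pairwise coprime. Hence $|P_i|$ divides $f(w)$ or $f(-w)$. The $G$-conjugates of $z_i$ lie in $P_i\setminus\{1\}$, so there are at most $w^2+w$ of them. Thus
\[
|G:Y|\leq(w^2+w)^k .
\]

\smallskip
\noindent{\bf (3) A lower bound for $|G:Y|$.}
Let $r$ be a prime dividing $m$. By Lemma~\ref{l: coprime}(1), $Y$ has an $E$-invariant Sylow $r$-subgroup $R$. The Fixed Point Lemma, applied with any four-group $V\leq E$, shows that $R$ fixes a point. So $f(x)$, and with it $m$, divides $|G:R|$. As $|Y:R|$ is prime to $r$, the $r$-part of $m$ divides $|G:Y|$. This holds for every $r$, so $m$ divides $|G:Y|$. Since $|Y|$ and $m$ are odd, $2^km$ divides $|G:Y|$.

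\smallskip
Combining the two bounds, and using $w\geq2$, $k\geq2$ and $2k\leq2^k$, we obtain
\[
m\leq\Big(\frac{w^2+w}{2}\Big)^{k}\leq\Big(\frac34\Big)^{k}w^{2k}\leq\frac9{16}\,u^2 .
\]
But $m=\frac34u^2+(\frac u2-1)^2\geq\frac34u^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem~\ref{t: components}, Proposition~\ref{p: rank} applies. A $2$-group that contains no Klein four-group is cyclic or generalized quaternion.
\end{proof}

\section{Proving the Fixed Point Lemma}\label{s: fpl}

We use induction on $|R|$, and may assume that $R\neq1$. The point of the proof is that all the hypotheses, including the one on $r$, pass to the fixed subplane of a suitable subgroup of order $r$.

By Lemma~\ref{l: descent} applied to $V$, the integer $u$ is a square. So $-u\not\equiv1\pmod3$, and the odd prime $r$, which divides $f(-u)$, is not $3$.

The elements of order dividing $r$ in the centre of $R$ form a non-zero vector space over $\mathbb{F}_r$, on which $V$ acts diagonalizably. So $V$ normalizes a central subgroup $R_1$ of $R$ of order $r$. Since $\Aut(R_1)$ is cyclic, some involution $g\in V$ centralizes $R_1$. By Lemma~\ref{l: baer}, $g$ fixes exactly $f(u)$ points, and $R_1$ permutes them.

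Let $a$ be the number of points fixed by $R_1$, and let $b$ be the number fixed by both $R_1$ and $g$. By \eqref{e: f},
\begin{equation}\label{e: ab}
a\equiv f(u^2)\equiv0 \pmod r,\qquad b\equiv f(u)\not\equiv0\pmod r .
\end{equation}
In particular $a\geq b>0$ and $a\neq3$. As $R_1$ commutes with $Z\neq1$, Lemma~\ref{l: planar} shows that $\spaceP_1=\Fix(R_1)$ is a subplane.

The groups $Z$, $V$ and $R$ normalize $R_1$, and so induce groups $\overline Z$, $\overline V$ and $\overline R$ of collineations of $\spaceP_1$. Every non-identity element of $Z$ moves every point of $\spaceP_1$, so $\overline Z$ is semiregular. If $1\neq h\in V$, then some commutator $[h,z]$ with $z\in Z$ is a non-identity element of $Z$, and so acts non-trivially on $\spaceP_1$. Hence $\overline V$ is a four-group and $C_{\overline V}(\overline Z)=1$. Thus the induced groups satisfy hypotheses (1)--(3).

By Lemma~\ref{l: baer}, $g$ induces a Baer involution on $\spaceP_1$. So $\spaceP_1$ has order $u_1^2$ for an integer $u_1$, and
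\[
a=f(u_1)f(-u_1),\qquad b=f(u_1).
\]
Now \eqref{e: ab} shows that $r$ divides $f(-u_1)=u_1^2-u_1+1$. Since $|\overline R|<|R|$, induction gives a point of $\spaceP_1$ fixed by $R$. \qed

\medskip
The proof of Theorem A is now complete.

\section{Theorem B and its corollaries}\label{s: B}

We use the Odd Order Theorem \cite{ft} and two further background results.

\begin{theorem}[Burnside; Brauer and Suzuki \cite{bs}]\label{t: bs}
A group with cyclic Sylow $2$-subgroups has a normal $2$-complement. If a group $X$ of even order has cyclic or generalized quaternion Sylow $2$-subgroups, then $X/O(X)$ has exactly one involution.
\end{theorem}

\begin{theorem}[{Zassenhaus; see \cite[Theorem 18.6]{passman}}]\label{t: zassenhaus}
An insoluble Frobenius complement has a subgroup of index at most $2$ of the form $\SL_2(5)\times L$, where $|L|$ is prime to $30$.
\end{theorem}

Let $G$ and $\spaceP$ be as in Theorem B. If $|G|$ is odd, then $G$ is of type (1). So we assume that $G$ contains an involution $g$, and we write
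\[
F=F(G),\qquad M=O(G),\qquad C=C_G(g),\qquad \overline G=G/M .
\]
By Theorem~\ref{t: components} and Lemma~\ref{l: semiregular}, $F$ is semiregular and $C_G(F)\leq F\leq M$. In particular $g$ does not centralize $F$. By Lemma~\ref{l: baer}, $x=u^2$ and $\Fix(g)$ is a subplane of order $u$. Here $u\geq3$, since the plane of order $4$ is Desarguesian.

By Theorems A and~\ref{t: bs}, every involution of $G$ lies in $gM$. By Sylow's theorem in $M\langle g\rangle$, each of them is $M$-conjugate to $g$. Hence $G=MC$.

Let $T$ be the kernel of the action of $C$ on $\Fix(g)$; note that $g\in T$.

\begin{lemma}\label{l: T}
With this notation, the following hold.
\begin{enumerate}
\item Some prime divides both $|F|$ and $u^2-u+1$.
\item For every such prime $t$, the Sylow $t$-subgroup $N_t$ of $F$ is abelian, and $N_t\rtimes T$ is a Frobenius group with complement $T$.
\item The group $C/T$ is soluble.
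\end{enumerate}
\end{lemma}

We first deduce Theorem B, and then prove the lemma in \S\ref{s: T}.

\begin{proof}[Proof of Theorem B]
Suppose that $G$ is soluble. Since $O(\overline G)=1$, the group $Q=F(\overline G)$ is a $2$-group containing its centralizer, and so $\overline G/Q$ embeds in $\Out(Q)$. If $\overline G$ is a $2$-group, then $G$ is of type (1). Otherwise $\Aut(Q)$ is not a $2$-group. As $Q$ is cyclic or generalized quaternion, this means that $Q\cong Q_8$ and $\Out(Q)\cong S_3$. Then $\overline G$ has a subgroup $Q_8\rtimes C_3\cong\SL_2(3)$ of index at most $2$. If the index is $2$, the extension does not split, because the only involution of $\overline G$ lies in $Q$. So $G$ is of type (2).

Suppose now that $G=MC$ is insoluble. Then $C$ is insoluble, and by Lemma~\ref{l: T} the group $T$ is an insoluble Frobenius complement. By Theorem~\ref{t: zassenhaus}, the last term $K$ of the derived series of $T$ is isomorphic to $\SL_2(5)$. It is normal in $C$, and $K\cap M\leq O(K)=1$. So its image $\overline K\cong\SL_2(5)$ is normal in $\overline G$.

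Let $B=C_{\overline G}(\overline K)$. In a generalized quaternion group, the centralizer of a subgroup $Q_8$ has order $2$. Since $\overline K$ contains $Q_8$, a Sylow $2$-subgroup of $B$ has order $2$. Hence $B$ has a normal $2$-complement, which lies in $O(\overline G)=1$. Thus $|B|=2$, and
\[
|\overline G|\leq2\,|\Aut(\SL_2(5))|=240=2|K| .
\]
So $M\rtimes K$ has index at most $2$ in $G$.

Finally, $K\leq T$ fixes every point of $\Fix(g)$, and $|F|$ divides $f(u)f(-u)$. The remaining assertions of (3) follow from parts (1) and (2) of Lemma~\ref{l: T}.
\end{proof}

\subsection{A proof of Lemma~\ref{l: T}}\label{s: T}

Let $\alpha$ be a point fixed by $g$. The involutions of $G_\alpha$ lie in $gM\cap G_\alpha=gM_\alpha$, so they are exactly the $M_\alpha$-conjugates of $g$.

\begin{proof}[Proof of {\rm (1)}]
For a $g$-invariant subgroup $U$ of $M$, put $\iota(U)=|U:C_U(g)|$. Then $G$ has $\iota(M)$ involutions, and $G_\alpha$ has $\iota(M_\alpha)$. Counting the pairs consisting of an involution and a point that it fixes, we get $\iota(M)f(u)=f(u^2)\,\iota(M_\alpha)$. That is,
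\[
\iota(M)=(u^2-u+1)\,\iota(M_\alpha).
\]
Since $F\cap M_\alpha=1$, we have $C_{FM_\alpha}(g)=C_F(g)C_{M_\alpha}(g)$, and so $\iota(FM_\alpha)=\iota(F)\,\iota(M_\alpha)$. By Lemma~\ref{l: divides} this number divides $\iota(M)$. Therefore $\iota(F)$ divides $u^2-u+1$. It also divides $|F|$, and $\iota(F)>1$ because $g$ does not centralize $F$.
\end{proof}

\begin{proof}[Proof of {\rm (2)}]
Let $1\neq h\in T$. Then $\Fix(h)$ is a proper subplane containing $\Fix(g)$, so $\Fix(h)=\Fix(g)$ by (P3). The $t$-group $C_{N_t}(h)$ acts semiregularly on the $f(u)$ points of this subplane, and $t\nmid f(u)$ by \eqref{e: f}. So $C_{N_t}(h)=1$, and $N_t\rtimes T$ is a Frobenius group. In particular the involution $g$ acts fixed-point-freely on $N_t$. It therefore inverts $N_t$, and $N_t$ is abelian.
\end{proof}

\begin{proof}[Proof of {\rm (3)}]
Suppose that $g$ fixes $\alpha^h$, where $h\in G$. Then $g^{h^{-1}}$ is an involution in $G_\alpha$, and so equals $g^y$ for some $y\in M_\alpha$. Thus $yh\in C$ and $\alpha^{yh}=\alpha^h$. This shows that $C/T$ is a point-transitive group of the plane $\Fix(g)$.

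Since $g\in T$, Theorem A implies that the $2$-subgroups of $C/T$ are cyclic or dihedral, where the four-group counts as dihedral. On the other hand, $\PSL_3(u)$ contains $Q_8$ if $u$ is odd, and an elementary abelian group of order $u^2\geq16$ if $u$ is even. So $C/T$ does not contain $\PSL_3(u)$. By Theorem~\ref{t: components} and Proposition~\ref{p: rank}, applied to the plane $\Fix(g)$, the group $C/T$ contains no four-group. Its Sylow $2$-subgroups are therefore cyclic. So it has a normal $2$-complement, and is soluble.
\end{proof}

\subsection{Corollary~\ref{c: odd}}\label{s: cor}

\begin{proof}[Proof of Corollary~\ref{c: odd}]
For a Desarguesian plane, take a Singer cycle. Otherwise apply Theorem B to a point-transitive group $G$. The number of points is odd, so every subgroup of $2$-power index in $G$ is transitive. If $G$ is soluble, take a Hall $2'$-subgroup. If not, then $O(G)K$ is transitive and $K$ fixes a point, so $O(G)$ is transitive.
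\end{proof}

\end{document}
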